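# A short proof of the marginal-sum theorem for the Matching-Jack conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Dali proved that marginal sums of the generalized Jack connection coefficients count tuples of matchings, weighted by a statistic of non-bipartiteness. His proof rests on the Chapuy–Dołęga theorem on non-orientable constellations. We prove the full statement directly from the orthogonality and triangularity that define Jack polynomials. Both sides are shown to equal the same product of operators: one by a Gram–Schmidt argument, the other by inserting pairs into matchings one at a time. The statistic is explicit.

## 1. Introduction

### The theorem

Put $\alpha=1+b$. Let $\Lambda$ be the ring of symmetric functions, with the scalar product for which the $p_\mu$ are orthogonal and $\langle p_\mu,p_\mu\rangle=z_\mu\alpha^{\ell(\mu)}$. The Jack polynomials $J_\theta$ are defined by three properties [Mac, VI.10]:

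- they are pairwise orthogonal;
- $J_\theta$ is a combination of the monomial functions $m_\mu$ with $\mu$ dominated by $\theta$;
- $[p_1^n]J_\theta=1$ for $\theta\vdash n$, or equivalently $[m_{1^n}]J_\theta=n!$.

For $k\ge1$, define the coefficients $c^\lambda_{\mu^0,\dots,\mu^k}(b)$ by

$$
\sum_{\theta\vdash n}\frac{J_\theta(\mathbf p)J_\theta(\mathbf q^{(0)})\cdots J_\theta(\mathbf q^{(k)})}{\langle J_\theta,J_\theta\rangle}
=\sum_{\lambda,\mu^0,\dots,\mu^k\vdash n}\frac{c^\lambda_{\mu^0,\dots,\mu^k}(b)}{z_\lambda\alpha^{\ell(\lambda)}}\,p_\lambda q^{(0)}_{\mu^0}\cdots q^{(k)}_{\mu^k}.
\tag{1}
$$

A *matching* of $[2j]=\{1,\dots,2j\}$ is a partition into pairs. It is *bipartite* if every pair contains an odd and an even number. The union of two matchings $\delta,\delta'$ consists of cycles of lengths $2\nu_1\ge2\nu_2\ge\cdots$. We write $\operatorname{type}(\delta,\delta')=\nu$ and $\ell(\delta,\delta')=\ell(\nu)$.

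Let $T_j$ be the set of tuples $\boldsymbol\delta=(\delta_0,\dots,\delta_k)$ of matchings of $[2j]$ with
$$\delta_k=\{\{1,2\},\{3,4\},\dots,\{2j-1,2j\}\}.$$
A tuple is bipartite if all its entries are.

Fix $\lambda\vdash n\ge1$. Cut $[2n]$ into consecutive intervals, called *blocks*, of lengths $2\lambda_1,2\lambda_2,\dots$. Let $\varepsilon$ be the matching whose pairs in each block $[s,s']$ are
$$\{s+1,s+2\},\ \dots,\ \{s'-2,s'-1\},\ \{s',s\}.$$
Then $\varepsilon$ is bipartite, and $\operatorname{type}(\varepsilon,\delta_k)=\lambda$ for $\boldsymbol\delta\in T_n$.

**Theorem 1** (Ben Dali [BD1]). *There is a function $\vartheta_\lambda:T_n\to\mathbb Z_{\ge0}$, vanishing exactly on the bipartite tuples, such that*

$$
\sum_{\mu^0,\dots,\mu^k\vdash n}c^\lambda_{\mu^0,\dots,\mu^k}(b)\;p_{\mu^0}\prod_{i=1}^k u_i^{\ell(\mu^i)}
=\sum_{\boldsymbol\delta\in T_n}b^{\vartheta_\lambda(\boldsymbol\delta)}\,p_{\operatorname{type}(\varepsilon,\delta_0)}\prod_{i=1}^k u_i^{\ell(\delta_{i-1},\delta_i)}.
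\tag{2}
$$

The coefficient of $p_\mu u_1^{l_1}\cdots u_k^{l_k}$ on the left is the marginal sum $c^\lambda_{\mu,l_1,\dots,l_k}$. To recover the notation of [BD1], rename the points of the first block $1,\hat2,2,\hat3,\dots,\lambda_1,\hat1$, and likewise for the other blocks. Then $\varepsilon$ and $\delta_k$ become the matchings called $\varepsilon$ and $\delta_\lambda$ there.

### Previous results

For $k=1$, Goulden and Jackson [GJ] conjectured that each individual coefficient in (1) has such an interpretation, and established the cases $b=0,1$. Dołęga and Féray [DF] proved polynomiality in $b$, and Ben Dali [BD2] proved integrality. To my knowledge the full conjecture remains open, and it is not addressed here.

The known proof of Theorem 1 has two stages.

1. Chapuy and Dołęga [CD] prove the analogue for connected constellations. They derive differential equations from a decomposition of $b$-weighted maps. They then identify the operators in these equations with nested commutators, a step they call the hardest part of their paper.
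2. Ben Dali [BD1] passes to matchings. To remove denominators, he compares three weights on face-labelled constellations, using duality and a further symmetry result from [CD].

I know of no earlier proof that avoids [CD]. The later $(q,t)$-analogue of its equations [BBD] is also proved through commutation relations.

### What is new

The contribution is the proof, which replaces both stages.

- Section 2 obtains the Chapuy–Dołęga operators from the definition of $J_\theta$, by orthogonalizing one filtration in two ways.
- Section 3 reads the same operators directly as an insertion procedure on tuples of matchings. No denominators arise.

The proof uses no maps, commutator calculations, Pieri rule, Laplace–Beltrami operator or representation theory. It does not assume the cases $b=0,1$. Section 4 deduces those cases with all partitions prescribed, which recovers the other principal theorem of [BD1].

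Several ingredients are due to others. The operator $L$ below is the Lax operator of Nazarov and Sklyanin [NS], and the operators $B_m$ are those of [CD], up to normalization. The eigenbasis of $L$ and its behaviour under multiplication by $y$ were found by Mickler and Moll [MM] and Mickler [Mi], who rely on the spectral theorem of [NS]. Here these facts are proved from scratch. The triangularity computation is the familiar one for Cherednik operators, as in [KS]. The insertion is modelled on the Jucys–Murphy factorization, and related $b$-weighted moves on matchings appear in [CoD, FHKM].

## 2. The left side of (2)

Both sides of (2) are rational in $\alpha$ over $\mathbb Q$ and polynomial in the $u_i$. We may therefore work over $\mathbb R$, with $\alpha>0$ transcendental and the $u_i$ real.

Partitions of equal size are compared in **lexicographic order**, which refines dominance. Thus $\{J_\theta:\theta\le\rho\}$ and $\{m_\theta:\theta\le\rho\}$ have the same span. The *content* of the box in row $i$ and column $j$ is $\operatorname{ct}(\Box)=\alpha(j-1)-(i-1)$.

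Let $V=\Lambda[y]$, graded with $\deg y=1$. Extend the scalar product so that the spaces $y^a\Lambda$ are pairwise orthogonal and multiplication by $y$ is an isometry. For $f\in\Lambda$, put

$$
L(y^af)=ba\,y^af+\sum_{r=1}^a y^{a-r}p_rf+\alpha\sum_{r\ge1}y^{a+r}\,r\frac{\partial f}{\partial p_r}.
\tag{3}
$$

The operator $L$ preserves degree. It is self-adjoint, because the adjoint of multiplication by $p_r$ is $\alpha r\,\partial/\partial p_r$.

Let $\pi:V\to\Lambda$ be the projection with kernel $yV$, and put $\Theta=\pi L$. Then
$$\Theta(y^af)=p_af\qquad(a\ge1,\ f\in\Lambda).$$

### Triangularity

Take $N$ larger than all degrees considered, and substitute $p_r=y^r+x_1^r+\dots+x_N^r$. In these degrees, this identifies $V$ with the polynomials in $y,x_1,\dots,x_N$ that are symmetric in the $x_j$. If $\sigma_j$ exchanges $y$ and $x_j$, then

$$
L=\alpha y\frac{\partial}{\partial y}+\sum_{j=1}^N\frac{x_j}{y-x_j}(1-\sigma_j).
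\tag{4}
$$

Indeed, $\sigma_j$ fixes every $f\in\Lambda$, we have $y\,\partial p_r/\partial y=ry^r$, and
$$\sum_j\frac{x_j(y^a-x_j^a)}{y-x_j}=\sum_{r=1}^a y^{a-r}p_r-ay^a.$$

A basis of $V$ is given by $M_e=y^am_\nu(x_1,\dots,x_N)$, where $e=(a,\nu)$. The *shape* of a monomial is the partition formed by all its exponents, including that of $y$. The monomials of $M_e$ and of $yM_e$ have respective shapes
$$e^-=\nu\cup(a),\qquad e^+=\nu\cup(a+1).$$
These two partitions determine $e$. They differ by one box, whose content is
$$\operatorname{ct}(e)=\alpha a-\#\{j:\nu_j>a\}.$$

In each degree, define a partial order by $e'\preceq e$ if both $e'^-\le e^-$ and $e'^+\le e^+$. "Lower terms" will mean a combination of the $M_{e'}$ with $e'\prec e$.

**Lemma 2.** *The space $V$ has an orthogonal basis $(\psi_e)$ such that $\psi_e=M_e+\text{lower terms}$ and $L\psi_e=\operatorname{ct}(e)\psi_e$.*

*Proof.* We have

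$$
\frac{x}{y-x}\,(y^ax^d-y^dx^a)=
\begin{cases}
\ \ \sum_{d\le t<a}y^tx^{a+d-t}&\text{if }a\ge d,\\[2pt]
-\sum_{a\le t<d}y^tx^{a+d-t}&\text{if }a<d.
\end{cases}
$$

In every term, $t$ lies weakly between $a$ and $d$, and $t+1$ lies weakly between $a+1$ and $d$. Replacing two exponents by two intermediate ones with the same sum cannot increase a shape. So by (4), $LM_e$ involves only the $M_{e'}$ with $e'\preceq e$. A term with $t=a$ occurs exactly when $d>a$, and it is minus the original monomial. Hence
$$LM_e=\operatorname{ct}(e)M_e+\text{lower terms}.$$

Work in one degree. Since $L$ is self-adjoint, it is diagonalizable with orthogonal eigenspaces. The projection onto the $\operatorname{ct}(e)$-eigenspace is $P(L)$ for a polynomial $P$ with $P(\operatorname{ct}(e))=1$. It therefore sends $M_e$ to an eigenvector of the form $M_e+\text{lower terms}$.

It remains to orthogonalize eigenvectors with the same eigenvalue. As $\alpha$ is irrational, a content determines its box. Adding the same box to two partitions preserves their lexicographic order. So the indices $e$ of a given content form a chain for $\preceq$. Gram–Schmidt along this chain preserves the form $M_e+\text{lower terms}$. ∎

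### One filtration, two decompositions

**Lemma 3.** *For every partition $\rho$, the spaces*
$$Z_\rho=\operatorname{span}\{\psi_e:e^-=\rho\}\qquad\text{and}\qquad Z'_\rho=\mathbb RJ_\rho+\operatorname{span}\{y\psi_e:e^+=\rho\}$$
*are equal.*

*Proof.* Let $F_\rho$ consist of the elements of $V$, homogeneous of degree $|\rho|$, all of whose monomials have shape at most $\rho$. It is spanned by the $M_e$ with $e^-\le\rho$.

It is also spanned by the $m_\theta(y,x_1,\dots,x_N)$ with $\theta\le\rho$ together with the $yM_e$ with $e^+\le\rho$. To see this, subtract a combination of these $m_\theta$ to remove all monomials not divisible by $y$.

The triangularity of the $\psi_e$ and the $J_\theta$ now gives
$$F_\rho=\sum_{\theta\le\rho}Z_\theta=\sum_{\theta\le\rho}Z'_\theta.$$
The first sum is orthogonal by Lemma 2. The second is orthogonal too, since the $J_\theta$ are orthogonal, $\Lambda\perp yV$, and multiplication by $y$ is an isometry. Thus $Z_\rho$ and $Z'_\rho$ are both the orthogonal complement of $\sum_{\theta<\rho}F_\theta$ in $F_\rho$. ∎

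Put $G(z)=(u_1+z)\cdots(u_k+z)$. Let $\Delta$ be the operator on $V=\bigoplus_\theta Z_\theta$ that acts on $Z_\theta$ by the scalar
$$G_\theta=\prod_{\Box\in\theta}G(\operatorname{ct}\Box).$$
By Lemma 3, $\Delta J_\theta=G_\theta J_\theta$. For $m\ge1$, define
$$B_m=\Theta\,\bigl(y\,G(L)\bigr)^m:\Lambda\to\Lambda .$$

**Proposition 4.** *We have $\Delta p_\lambda=B_{\lambda_{\ell(\lambda)}}\cdots B_{\lambda_1}1$, and this is the left side of (2).*

*Proof.* The operator $L$ preserves each $Z_\theta$, and $\pi$ preserves each $Z'_\theta$. So $\Delta$ commutes with $\Theta=\pi L$. Next, $y\psi_e\in Z_{e^+}$ by Lemma 3, and therefore
$$\Delta(y\psi_e)=G(\operatorname{ct}e)\,G_{e^-}\,y\psi_e=y\,G(L)\Delta\psi_e .$$
Thus $\Delta y=yG(L)\Delta$. For $f\in\Lambda$ we obtain
$$\Delta(p_mf)=\Delta\Theta(y^mf)=\Theta\,(yG(L))^m\Delta f=B_m\Delta f.$$
Since $\Delta1=1$, the first assertion follows.

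For the second we use Stanley's formula [St], which says that setting every $p_r$ equal to $u$ gives
$$J_\theta(u,u,\dots)=\prod_{\Box\in\theta}(u+\operatorname{ct}\Box).\tag{5}$$
It also follows from the first assertion. For $G(z)=u+z$ we have $B_1=up_1+\alpha\sum_r rp_{r+1}\,\partial/\partial p_r$. Building a permutation by inserting one letter at a time gives
$$\Delta p_1^n=B_1^n1=\sum_{\mu\vdash n}\frac{n!}{z_\mu}\,u^{\ell(\mu)}\alpha^{n-\ell(\mu)}p_\mu .$$
Pairing with $J_\theta$ and dividing by $n!\alpha^n$ yields (5).

Return to general $G$. Pair (1) with $p_\lambda$, set $q^{(i)}_r=u_i$ for all $i,r\ge1$, and rename $\mathbf q^{(0)}$ as $\mathbf p$. By (5), the left side of (2) equals
$$\sum_{\theta\vdash n}\frac{\langle p_\lambda,J_\theta\rangle}{\langle J_\theta,J_\theta\rangle}\,G_\theta J_\theta=\Delta p_\lambda .\qquad∎$$

Already (3) shows that this expression has coefficients in $\mathbb Z_{\ge0}[b]$. We now identify what they count.

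## 3. The right side of (2)

Permutations act on matchings by relabelling, and the transposition $(h\ h)$ means the identity. For a matching $\delta$ of $[2j]$, let $\delta^+$ be $\delta$ with the pair $\{2j+1,2j+2\}$ added.

### Weights

Let $\delta$ be a matching of $[2j]$, with $1\le j\le n$. Let $s$ be the first point of the block containing $2j$. Draw the pairs of $\delta$ together with the pairs of $\varepsilon$ contained in $[2j-1]$. Every vertex has degree two, except $s$ and $2j$, which have degree one.

This graph consists of a path from $s$ to $2j$, say with $2a+2$ vertices, and cycles, say of lengths $2\mu_1,2\mu_2,\dots$. Put
$$w(\delta)=y^ap_\mu .$$
The pair of $\varepsilon$ containing $2j$ either extends the path or closes it. So for $j<n$,

$$
w(\delta^+)=\begin{cases}
y\,w(\delta)&\text{if $2j$ does not end a block},\\
\Theta\bigl(y\,w(\delta)\bigr)&\text{if $2j$ ends a block},
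\end{cases}
\tag{6}
$$

and for $j=n$,
$$p_{\operatorname{type}(\varepsilon,\delta)}=\Theta\bigl(y\,w(\delta)\bigr).\tag{7}$$

### Moves

Let $h$ be the partner of $2j$ in $\delta$. For $v\in[2j-1]$, the *move to $v$* replaces $\delta$ by $\delta^v=(h\ v)\,\delta$. It is *idle* if $v=h$. Otherwise it replaces two pairs $\{2j,h\},\{v,v'\}$ by $\{2j,v\},\{h,v'\}$.

Each pair of $\delta$ other than $\{2j,h\}$ thus provides two moves, one to each endpoint. We call exactly one of them *twisted*:

- If the pair lies on the path, it is the move to the endpoint nearer to $2j$ along the path.
- If the pair lies on a cycle, it is the move to the even endpoint. If the two endpoints have the same parity, take the larger one instead.

The idle move is not twisted.

**Lemma 5.**

(a) *Give the idle move weight $u$, twisted moves weight $b$, and the other moves weight $1$. The weighted sum of $w(\delta^v)$ over $v\in[2j-1]$ is $(u+L)\,w(\delta)$.*

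(b) *If $\delta$ is bipartite, the move to $v$ is untwisted if and only if $v$ is odd. In that case $\delta^v$ is bipartite.*

*Proof.* (a) Write the path as
$$s=v_0,\ v_0',\ v_1,\ v_1',\ \dots,\ v_a=h,\ v_a'=2j,$$
where the $\{v_i,v_i'\}$ are pairs of $\delta$. The idle move contributes $u\,w(\delta)$. The other moves give the three terms of (3):

- For $0\le i<a$, the twisted move to $v_i'$ reverses a segment of the path and leaves $w$ unchanged. These moves contribute $ba\,y^ap_\mu$.
- For $0\le i<a$, the move to $v_i$ splits off a cycle of length $2(a-i)$. These moves contribute $\sum_{r=1}^ay^{a-r}p_rp_\mu$.
- A move to a vertex of a cycle of length $2r$ absorbs that cycle into the path. Each such cycle provides $r$ twisted and $r$ untwisted moves. These moves contribute $(1+b)\sum_r y^{a+r}\,r\,\partial p_\mu/\partial p_r$.

(b) Since $\varepsilon$ and $\delta$ are bipartite and $s$ is odd, every $v_i$ is odd and every $v_i'$ is even. So on the path, as on the cycles, the twisted moves are exactly those to even vertices. If $v$ is odd, then $(h\ v)$ preserves parity. ∎

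### Insertion

Let $\boldsymbol\eta\in T_{j-1}$ and $h_0,\dots,h_{k-1}\in[2j-1]$. Put $h_k=2j-1$, and define
$$g_k=\mathrm{id},\qquad g_{i-1}=(h_{i-1}\ h_i)\,g_i,\qquad \delta_i=g_i\,\eta_i^+ .$$

**Lemma 6.** *This defines a bijection $T_{j-1}\times[2j-1]^k\to T_j$. For $1\le i\le k$,*
$$\ell(\delta_{i-1},\delta_i)=\ell(\eta_{i-1},\eta_i)+\begin{cases}1&\text{if }h_{i-1}=h_i,\\0&\text{otherwise.}\end{cases}$$
*Moreover, $\boldsymbol\delta$ is bipartite if and only if $\boldsymbol\eta$ is bipartite and all the $h_i$ are odd.*

*Proof.* The permutation $g_i$ fixes $2j$ and sends $2j-1$ to $h_i$. So $h_i$ is the partner of $2j$ in $\delta_i$. To invert the construction on any $\boldsymbol\delta\in T_j$, read off these partners, form the $g_i$, and delete the pair $\{2j-1,2j\}$ from $g_i^{-1}\delta_i$.

The matchings $g_i\eta_{i-1}^+$ and $g_i\eta_i^+=\delta_i$ form $\ell(\eta_{i-1},\eta_i)+1$ cycles. One of these is the doubled pair $\{h_i,2j\}$. The matching $\delta_{i-1}$ arises from $g_i\eta_{i-1}^+$ by the move to $h_{i-1}$. Unless it is idle, this move merges the doubled pair with another cycle. This proves the formula.

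If $\boldsymbol\delta$ is bipartite, all the $h_i$ are odd. If all the $h_i$ are odd, every $g_i$ preserves parity, so $\delta_i$ is bipartite exactly when $\eta_i$ is. ∎

### The statistic

In this construction, $\delta_0$ arises from $\eta_0^+$ by $k$ successive moves, to $h_{k-1},\dots,h_0$:
$$\eta_0^+=g_k\eta_0^+\ \longrightarrow\ g_{k-1}\eta_0^+\ \longrightarrow\ \cdots\ \longrightarrow\ g_0\eta_0^+=\delta_0.\tag{8}$$
Set $\vartheta_\lambda=0$ on the one-element set $T_0$. For $1\le j\le n$, define

$$\boxed{\ \vartheta_\lambda(\boldsymbol\delta)=\vartheta_\lambda(\boldsymbol\eta)+\text{the number of twisted moves in (8)}.\ }$$

*Proof of Theorem 1.* Use induction on $j$, and apply Lemma 5(b) to each move of (8) in turn. This shows that $\vartheta_\lambda(\boldsymbol\delta)=0$ if and only if $\boldsymbol\eta$ is bipartite and all the $h_i$ are odd. By Lemma 6, this holds exactly when $\boldsymbol\delta$ is bipartite.

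Now put
$$W_j=\sum_{\boldsymbol\delta\in T_j}b^{\vartheta_\lambda(\boldsymbol\delta)}\,w(\delta_0)\prod_{i=1}^ku_i^{\ell(\delta_{i-1},\delta_i)}.$$
By Lemma 6, the move to $h_{i-1}$ in (8) contributes a factor $u_i$ if it is idle. It contributes $b$ if it is twisted, and $1$ otherwise. Summing successively over $h_0,\dots,h_{k-1}$ with Lemma 5(a) gives
$$W_j=G(L)\sum_{\boldsymbol\eta\in T_{j-1}}b^{\vartheta_\lambda(\boldsymbol\eta)}\,w(\eta_0^+)\prod_{i=1}^ku_i^{\ell(\eta_{i-1},\eta_i)}.$$

Thus $W_1=G(L)1$. By (6), $W_{j+1}=G(L)\,\Theta\,yW_j$ if $2j$ ends a block, and $W_{j+1}=G(L)\,yW_j$ otherwise. By (7), the right side of (2) is
$$\Theta\,yW_n=B_{\lambda_{\ell(\lambda)}}\cdots B_{\lambda_1}1 .$$
By Proposition 4, this is also the left side. ∎

**Example.** For $k=1$ and $\lambda=(3)$, both sides equal
$$B_31=\bigl(u^3+3bu^2+(2b^2+b+1)u\bigr)p_3+3(u^2+bu)\,p_2p_1+u\,p_1^3 .$$
With $u$ and all $p_r$ equal to $1$, this gives the $15$ matchings of six points at $b=1$, and the $6$ bipartite ones at $b=0$.

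## 4. Complement: full profiles at $b=0$ and $b=1$

The proof of Theorem 1 is complete. We finish by deducing the formula at $b=1$, which is proved in [BD1] through the Gelfand pair $(\mathfrak S_{2n},\mathfrak B_n)$, and its classical analogue at $b=0$. A related deduction appears in [BD2].

**Corollary 7.** *The number $c^\lambda_{\mu^0,\dots,\mu^k}(1)$ counts the $\boldsymbol\delta\in T_n$ with $\operatorname{type}(\varepsilon,\delta_0)=\mu^0$ and $\operatorname{type}(\delta_{i-1},\delta_i)=\mu^i$ for $1\le i\le k$. The number $c^\lambda_{\mu^0,\dots,\mu^k}(0)$ counts the bipartite ones among them.*

*Proof.* Jack polynomials have no poles at $\alpha>0$, so we may specialize. Let $X$ be the set of all matchings of $[2n]$ if $b=1$, and the set of bipartite ones if $b=0$. In the second case, allow only relabellings that preserve parity.

Let $A_\nu$ be the $X\times X$ adjacency matrix of the relation $\operatorname{type}(\delta,\delta')=\nu$. Two pairs of matchings have the same type exactly when they differ by a relabelling. So the $A_\nu$ span the algebra of matrices invariant under relabelling. This algebra consists of symmetric matrices, hence is commutative.

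The map $\delta\mapsto p_{\operatorname{type}(\varepsilon,\delta)}$ is the quotient by the stabilizer of $\varepsilon$. Each $A_\nu$ therefore descends to the degree $n$ part of $\Lambda$. There, the case $k=1$ of Theorem 1 and Proposition 4 says that $\sum_\nu u^{\ell(\nu)}A_\nu$ has eigenvectors $J_\theta$, with eigenvalues $P_\theta(u)=\prod_{\Box\in\theta}(u+\operatorname{ct}\Box)$. These polynomials are distinct, because
$$\frac{P_\theta(u+\alpha)}{P_\theta(u)}=\prod_{i=1}^n\frac{u+\alpha\theta_i+1-i}{u+1-i}$$
determines the strictly decreasing sequence $(\alpha\theta_i-i)$. By commutativity, every $A_\nu$ is diagonal in the Jack basis.

The number of $\delta\in X$ with $\operatorname{type}(\varepsilon,\delta)=\nu$ is $n!\,\alpha^{n-\ell(\nu)}/z_\nu$. Hence
$$A_\nu p_1^n=\frac{n!\,\alpha^{n-\ell(\nu)}}{z_\nu}\,p_\nu .$$
Pairing with $J_\theta$ shows that the eigenvalue of $A_\nu$ on $J_\theta$ is $[p_\nu]J_\theta$. Now (1) gives
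$$\sum_{\mu^0}c^\lambda_{\mu^0,\dots,\mu^k}\,p_{\mu^0}=A_{\mu^1}\cdots A_{\mu^k}\,p_\lambda,$$
which is the claim. ∎

The translation into constellations is the same as in [BD1]. Cut each face of a constellation of size $n$ along spokes to its corners of colours $0$ and $k$. This produces $2n$ polygons with $k+2$ sides each. Once the polygons are labelled, their gluing is an arbitrary $(k+2)$-tuple of matchings.

There are $(2n)!/(z_\lambda2^{\ell(\lambda)})$ ordered pairs of matchings of type $\lambda$. So at $b=1$, the sum $\tau$ over $n$ of $t^n$ times (1) is the exponential generating series of labelled constellations by profile. By the exponential formula, $2t\,\partial_t\log\tau$ counts the rooted connected ones.
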